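\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\Fast}{\mathrm{F}^{\ast}}
\newcommand{\Fprime}{\mathrm{F}^{\prime}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\nc}{\mathbf{nC}}
\newcommand{\nor}{\mathrel{\lhd}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{On finite groups whose quotients are $\Phi$-free}
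\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aivazidis and Ballester-Bolinches proved that if a finite group $G$ and all quotients of $G/\Fast(G)$ have trivial Frattini subgroup, then so do all quotients of $G$. We give a short direct proof, which uses no induction, no case distinction and no Jordan--H\"older theorem. We then recover their extension of Doerk's theorem on groups satisfying $\Phi(G/N)=\Phi(G)N/N$ for every normal subgroup $N$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Throughout, ``group'' means ``finite group''. Our purpose is to simplify the proofs of the two main theorems of Aivazidis and Ballester-Bolinches~\cite{abb}, which describe when the Frattini subgroup is preserved on passing to quotients.

A group $G$ is \emph{$\Phi$-free} if $\Phi(G)=1$, and a chief factor $H/K$ of $G$ is \emph{Frattini} if it lies in $\Phi(G/K)$. As in~\cite{abb}, we write $\B$ for the class of groups all of whose quotients are $\Phi$-free. These are the groups without Frattini chief factors. The central result of~\cite{abb} tests membership of $\B$ above the generalised Fitting subgroup $\Fast(G)$.

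\begin{theoremA}[\cite{abb}]
If $\Phi(G)=1$ and $G/\Fast(G)\in\B$, then $G\in\B$.
\end{theoremA}

The original proof takes a minimal counterexample and reduces to the quotient by a minimal normal subgroup. It then treats abelian and non-abelian minimal normal subgroups separately, with the help of a lemma on direct decompositions of the normal subgroups of $G$ inside $\Fast(G)$. We know of no other published proof. One could also appeal to the strengthened Jordan--H\"older theorem, by which all chief series of a group have the same number of Frattini factors (see~\cite{barnes} for soluble groups, and~\cite{lafuente} or~\cite[A, 9.13]{dh} in general). That only transfers the work to a more general theorem, and we make no use of it.

Our proof treats an arbitrary normal subgroup $N$ in one step. Let $U/N=\Phi(G/N)$. Two ingredients are taken from~\cite{abb}, where they appear for minimal normal $N$: the remark that $U\leq N\Fast(G)$, and the choice of a complement $H$ to $U\cap\F(G)$ in $G$. The new point is to apply that remark \emph{to $H$ instead of $G$}. This is possible because $H$ maps onto both $G/N$ and $G/\Fast(G)$, and it shows at once that the nilpotent group $\Phi(G/N)$ is perfect.

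The motivation for Theorem~A is the class $\FF$ of groups $G$ in which $\Phi(G/N)=\Phi(G)N/N$ holds for every $N\nor G$. Doerk~\cite{doerk} showed that the soluble members of $\FF$ form a saturated formation, and characterised them in several ways. The second theorem of~\cite{abb} removes the solubility assumption. Here $\NN$ is the class of nilpotent groups, and the remaining terminology is recalled in Section~\ref{prelim}.

\begin{theoremB}[\cite{abb}]\leavevmode
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $\B$ is a totally non-saturated formation, closed under taking subnormal subgroups.
\item $\FF=E_{\Phi}\B=\NN\B$.
\item $\FF$ is a saturated formation, and it lies in every saturated formation containing $\B$. It is locally defined by the constant function $f(p)=\B$, and is closed under taking subnormal subgroups.
\end{enumerate}
\end{theoremB}

This too becomes shorter, since one argument shows both that $\B$ is a formation and that it is totally non-saturated. Doerk's characterisations follow for all groups.

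\begin{corollary}[\cite{abb}]\label{doerk}
Each of the following conditions on a group $G$ implies the others:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item $G\in\FF$;
\item $G/\Phi(G)\in\B$;
\item $G/\F(G)\in\B$;
\item $G/\Fprime(G)\in\B$, where $\Fprime(G)/\Phi(G)=\Soc(G/\Phi(G))$;
\item $G/C_G(H/K)\in\B$ for every chief factor $H/K$ of $G$.
\end{enumerate}
\end{corollary}

In~\cite{abb}, Isaacs is credited with a proof that (3) implies (1).

Finally, let $\nc$ be the class of groups in which all normal subgroups have complements. Theorem~B is used in~\cite{abb} to settle the following question of Christensen. We observe that their construction of complements, carried out with the socle in place of $\Fast$, settles it without either theorem.

\begin{theorem}[\cite{abb}]\label{nc}
Subnormal subgroups of $\nc$-groups are $\nc$-groups.
\end{theorem}

\section{Notation and preliminaries}\label{prelim}

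Our notation follows~\cite{dh}. A \emph{formation} $\mathfrak{X}$ is a non-empty quotient-closed class such that every group $G$ has a smallest normal subgroup $G^{\mathfrak{X}}$ with quotient in $\mathfrak{X}$. It is \emph{saturated} if $G/\Phi(G)\in\mathfrak{X}$ implies $G\in\mathfrak{X}$. It is \emph{totally non-saturated} if, for every group $G$, all chief factors of $G$ of the form $G^{\mathfrak{X}}/K$ are Frattini. A function $f$ from primes to formations \emph{locally defines} the class of those $G$ for which $G/C_G(H/K)\in f(p)$ whenever $H/K$ is a chief factor of $G$ and $p$ divides $|H/K|$.

The class $\B$ is quotient-closed by definition. Hence $E_{\Phi}\B$, the class of Frattini extensions of $\B$-groups, consists of the groups with $G/\Phi(G)\in\B$. Likewise $\NN\B$, the class of nilpotent-by-$\B$ groups, consists of those with $G/\F(G)\in\B$.

We assume only the following textbook facts. See~\cite[A, \S9 and 13.8]{dh} for (i)--(iv) and~\cite[X, \S13]{hb} for (v).

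\begin{lemma}\label{facts}
The following hold in any group $G$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\Phi(G)$ is nilpotent and has no proper supplement, and $G/\Phi(G)$ is $\Phi$-free.
\item An epimorphism $G\to X$ maps $\Phi(G)$ into $\Phi(X)$.
\item If $N\nor G$, then $\Phi(N)\leq\Phi(G)$. If $G$ is nilpotent, then $G'\leq\Phi(G)$.
\item $\F(G)$ is the intersection of the centralisers of the chief factors of $G$.
\item $\Fast(G)$ is a characteristic subgroup containing $\F(G)$ and $\Soc(G)$, and $\Fast(G)/\F(G)$ is a (possibly empty) direct product of non-abelian simple groups. In particular, the normal subgroups of $\Fast(G)/\F(G)$ are perfect.
\end{enumerate}
\end{lemma}

The next lemma is due to Gasch\"utz~\cite{gasch}. We include the usual proof.

\begin{lemma}\label{split}
A nilpotent normal subgroup $V$ of a $\Phi$-free group $G$ has a complement.
\end{lemma}

\begin{proof}
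Since $V'\leq\Phi(V)\leq\Phi(G)=1$, the group $V$ is abelian. Choose $H\leq G$ minimal with $HV=G$. Then $D=H\cap V$ is normal in $HV=G$. If a maximal subgroup $M$ of $G$ did not contain $D$, we would have $G=MD$, so $H=(H\cap M)D$ and $G=(H\cap M)V$, against the minimality of $H$. Thus $D\leq\Phi(G)=1$.
\end{proof}

The hypothesis of Theorem~A will enter only through the following observation.

\begin{lemma}\label{bound}
Let $A,N\nor G$ with $G/A\in\B$, and let $U/N=\Phi(G/N)$. Then $U\leq NA$.
\end{lemma}

\begin{proof}
The natural epimorphism $G/N\to G/NA$ maps $U/N$ into $\Phi(G/NA)=1$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~A]
Write $F=\F(G)$ and $A=\Fast(G)$. Let $N\nor G$ and $U/N=\Phi(G/N)$. By Lemma~\ref{split}, $U\cap F$ has a complement $H$ in $G$. Then $HU=HF=HA=G$. As $HN/N$ supplements $\Phi(G/N)$, also $HN=G$. With $L=H\cap N$, the natural isomorphisms $H/L\cong G/N$ and $H/(H\cap A)\cong G/A$ give
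\[
(H\cap U)/L=\Phi(H/L)\qquad\text{and}\qquad H/(H\cap A)\in\B.
\]
Lemma~\ref{bound}, applied to $H$, yields $H\cap U\leq L(H\cap A)$. So $H\cap U=LW$ by Dedekind's law, where $W=H\cap U\cap A$.

Now $W\nor H$ and $W\cap F=H\cap U\cap F=1$. Hence the epimorphism $H\to G/F$ embeds $W$ as a normal subgroup of $A/F$, and $W$ is perfect by Lemma~\ref{facts}(v). The nilpotent group $\Phi(H/L)=LW/L$ is therefore perfect, and so trivial. Thus $G/N\cong H/L$ is $\Phi$-free.
\end{proof}

\begin{remark}
For a given $N$, Lemma~\ref{bound} was needed only for the quotient $H/L(H\cap A)\cong G/LA$. So the proof gives slightly more. If $\Phi(G)=1$, then $G/N$ is $\Phi$-free as soon as $G/K$ is $\Phi$-free for all $K\nor G$ with $\Fast(G)\leq K\leq N\Fast(G)$.
\end{remark}

Because $\B$ is quotient-closed, Theorem~A applies to any $\Phi$-free group $G$ such that $G/K\in\B$ for some normal subgroup $K\leq\Fast(G)$. We use it in this form below.

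\begin{proof}[Proof of Theorem~B]
(1) Let $G$ be a group, and choose $R\nor G$ minimal subject to $G/R\in\B$. We claim that every chief factor $R/K$ of $G$ is Frattini. Indeed, $\Phi(G/K)\leq R/K$ by Lemma~\ref{bound}, so otherwise $G/K$ is $\Phi$-free. As $R/K\leq\Soc(G/K)\leq\Fast(G/K)$, Theorem~A then gives $G/K\in\B$, against the choice of $R$.

Now let $A\nor G$ with $G/A\in\B$. If $R\not\leq A$, choose a chief factor $R/K$ of $G$ with $R\cap A\leq K$. It is Frattini, so $R\leq KA$ by Lemma~\ref{bound}. Then $R=K(R\cap A)=K$, which is absurd. Hence $R$ lies in every such $A$. This shows that $\B$ is a formation with $G^{\B}=R$, and the claim says that it is totally non-saturated.

For subnormal closure it suffices to show that $N\nor G\in\B$ implies $N\in\B$. We use induction on $|N|$, and may assume $N\neq1$. Then $K=\Fast(N)$ is a non-trivial normal subgroup of $G$, and $N/K\nor G/K\in\B$, so $N/K\in\B$. Since $\Phi(N)\leq\Phi(G)=1$, Theorem~A gives $N\in\B$.

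(2) If $G\in\FF$, then $\Phi(G/N)=1$ for all normal $N\geq\Phi(G)$, so $G/\Phi(G)\in\B$. Conversely, if $G/\Phi(G)\in\B$ and $N\nor G$, then $\Phi(G/N)\leq\Phi(G)N/N$ by Lemma~\ref{bound}, and the reverse inclusion always holds. Thus $\FF=E_{\Phi}\B$. This class lies in $\NN\B$ because Frattini subgroups are nilpotent. If $G\in\NN\B$, then $\F(G)/\Phi(G)$ is a nilpotent normal subgroup of the $\Phi$-free group $G/\Phi(G)$ with quotient in $\B$, so $G/\Phi(G)\in\B$ by Theorem~A.

(3) By (1) and (2), $G\in\FF$ if and only if $G^{\B}\leq\F(G)$. By Lemma~\ref{facts}(iv), this holds if and only if $G/C_G(H/K)\in\B$ for every chief factor $H/K$. So the function $f(p)=\B$ locally defines $\FF$.

For any group $G$ and $N\nor G$ we have $(G/N)^{\B}=G^{\B}N/N$. Hence $G/N\in\FF$ exactly when $N$ contains the nilpotent residual of $G^{\B}$, and $\FF$ is a formation. If $G/\Phi(G)\in\FF$, then this $\Phi$-free group lies in $\B$, so $G\in E_{\Phi}\B=\FF$. Thus $\FF$ is saturated. Any saturated formation containing $\B$ contains $E_{\Phi}\B=\FF$.

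Lastly, let $S$ be subnormal in $G\in\FF$. Then $S/(S\cap\F(G))$ is isomorphic to a subnormal subgroup of $G/\F(G)\in\B$. It lies in $\B$ by (1), so $S\in\NN\B=\FF$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{doerk}]
Conditions (1), (2), (3) and (5) are equivalent by Theorem~B. Clearly (2) implies (4). The converse is Theorem~A applied to $G/\Phi(G)$, since the socle of this group lies in its generalised Fitting subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nc}]
The class $\nc$ is quotient-closed: if $S\leq K$ are normal in $G$ and $T$ complements $K$, then $TS/S$ complements $K/S$. It suffices to show, by induction on $|N|$, that $N\nor G\in\nc$ implies $N\in\nc$. Assume $N\neq1$ and put $S=\Soc(N)$. Then $S$ has a complement $T$ in $G$, and $N/S\in\nc$ by induction.

Given $K\nor N$, let $X/S$ complement $KS/S$ in $N/S$. Then $C=T\cap X$ complements $S$ in $X$, and hence complements $KS$ in $N$. As $S$ is a product of minimal normal subgroups of $N$, we can write $S=(K\cap S)\times V$ with $V\nor N$. Now $KVC=KSC=N$. Also $KS\cap VC=V(KS\cap C)=V$, so $K\cap VC=K\cap V=1$. Thus $VC$ complements $K$ in $N$.
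\end{proof}

\end{document}
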